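\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\DeclareMathOperator{\e}{\mathbb{E}}
\DeclareMathOperator{\p}{\mathbb{P}}
\DeclareMathOperator{\Cp}{Cap}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\hfill$\Box$\medskip}

\begin{document}

\title{Skorokhod embedding by a local time barrier for general functionals of Markovian excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Skorokhod embedding problem for right-continuous functionals $F$ of the excursions of a Markov process from a regular recurrent point. The functional may take values in any Polish space, and it need not be monotone, continuous or Markovian. A law with no atom at the origin can be embedded if and only if it charges no polar set. It is then embedded by exactly one stopping time of the form $\min\{t>0:\psi(F_t)\ge L_t\}$, where $L$ is the local time, and this time is minimal. This extends the theorem of Ob\l\'oj \cite{O}, which concerns monotone continuous real functionals and non-atomic balanced laws. For the Markov process itself we show that the embedding minimizes the mean of every increasing concave function of the local time and, under a regularity condition, we give a formula for $\psi$. For a L\'evy process with a regular instantaneous origin and jumps of either sign, we obtain an explicit, minimal, non-randomized embedding of every embeddable law on $\re\setminus\{0\}$.
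\end{abstract}
\noindent 2020 Mathematics Subject Classification: \textit{60G40, 60J55, 60G51}

\section{Introduction}

Given a process and a probability measure $\mu$ on its state space, the \emph{Skorokhod embedding problem} asks for a small stopping time at which the process has law $\mu$. Many solutions are surveyed in \cite{survey}. The one due to Vallois \cite{V83} stops a Brownian motion by looking only at its position and its local time at zero. Ob\l\'oj and Yor \cite{OY} used rules of this kind for positive functionals of Brownian excursions, and Ob\l\'oj \cite{O} for signed functionals $F$ of Markovian excursions. The main theorem of \cite{O} gives a minimal embedding of the form
\begin{equation}\label{eq:T}
T_\psi=\inf\{t>0:\psi(F_t)\ge L_t\}.
\end{equation}
It assumes that $F$ is real-valued, continuous and monotone along each excursion, that $\mu$ has no atoms, and that the positive and negative parts of $\mu$ satisfy a balance condition.

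Later work relaxed some of these assumptions for particular processes. Cox, Hobson and Ob\l\'oj \cite{CHO} gave explicit formulae for laws with atoms in the Brownian case. Bayraktar and Zhang \cite{BZ} constructed a Vallois embedding for Walsh Brownian motion under a centering condition. Ob\l\'oj and Pistorius \cite{OP} treated spectrally negative L\'evy processes. For laws charging both half-lines they need an admissibility condition, together with either a Gaussian component or a positive density. They observe that even the exit law from an interval can be inadmissible, and that extending their construction to all laws may destroy minimality.

For general Markov processes there are solutions of other kinds. We mention the existence theorems of Rost \cite{Rost} and of Falkner and Fitzsimmons \cite{FF}, the embedding of smooth measures through additive functionals by Bertoin and Le Jan \cite{BLJ}, the embedding between densities by D\"oring et al.\ \cite{DGPR}, and the Root barriers of Gassiat, Oberhauser and Zou \cite{GOZ}. All of them use the Markov property of the process being stopped, which a functional of excursions usually lacks.

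We show that \eqref{eq:T} solves the problem with none of the assumptions of \cite{O} listed above. Let $F$ be any right-continuous functional with values in a Polish space, and let $\mu$ have no atom at the origin. If $\mu$ can be obtained by evaluating $F$ at some random time, then it is embedded by a unique time of the form \eqref{eq:T} with the infimum attained, and that time is minimal. The constructions in \cite{O,CHO,BZ,OP} start from the known shape of the sets $\{\psi\ge l\}$ and compute their end points. In our setting these sets have no prescribed shape. We obtain them by filling $\mu$ in small steps, and we prove that the steps converge by a comparison inequality based on the homogeneity of the excursion process in local time.

Section \ref{sec:setup} fixes the notation and Section \ref{sec:main} states the results: Theorem \ref{thm:main} for general functionals and Theorem \ref{thm:markov} for the Markov process itself. Section \ref{sec:signed} gives closed formulae for signed functionals and recovers the theorem of \cite{O}. Section \ref{sec:levy} treats L\'evy processes, and Section \ref{sec:ext} deals with a transient origin and with an atom at zero. The two theorems are proved in Section \ref{sec:proofs}.

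\section{Notation and basic setup}\label{sec:setup}

\subsection{Local time and excursions}

As in \cite{O}, we use the framework of Bertoin \cite[Ch.~IV]{B}. Thus $X$ is a right-continuous strong Markov process in a Polish space $E$, with laws $(\p_x)$, and $\p=\p_0$. The point $0$ is regular, instantaneous and, except where stated in Section \ref{sec:ext}, recurrent. Its local time $L$ is continuous, with $L_t>0$ for $t>0$ and $L_\infty=\infty$. Let $\tau$ be the right-continuous inverse of $L$. The excursions
$$e_l=(X_{\tau_{l-}+t}:0\le t<\tau_l-\tau_{l-}),\qquad \tau_{l-}<\tau_l,$$
form a Poisson point process in a space $U$, with $\sigma$-finite characteristic measure $n$. We take $n$ complete and write $V(\epsilon)$ for the lifetime of $\epsilon\in U$. An excursion may begin with a jump.

Suppose that the excursions visiting a Borel set $B\not\ni0$ have finite positive $n$-measure. The first of them has law $n$ conditioned to visit $B$. Hence $n$ inherits the strong Markov property at the entrance time of $B$: if the position at that time is $x\neq0$, the rest of the excursion is distributed as $X$ under $\p_x$, killed at $0$.

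\subsection{Functionals of excursions}\label{sec:func}

Let $(\Gamma,d)$ be a Polish space with a distinguished point, also denoted $0$. Put $\Gamma^*=\Gamma\setminus\{0\}$ and $\Gamma_j=\{x:d(x,0)\ge 1/j\}$. A \emph{functional} is a measurable non-anticipating map $F:U\times[0,\infty]\to\Gamma$ such that $t\mapsto F(\epsilon,t)$ is right-continuous and equals $0$ for $t\ge V(\epsilon)$. It defines the process
$$F_t=F(e_l,t-\tau_{l-})\quad\textrm{if }\tau_{l-}\le t<\tau_l,\qquad F_t=0\quad\textrm{if there is no such }l.$$
For Borel $B\subset\Gamma^*$ we define the entrance time, the hitting measure and the capacity by
\begin{gather*}
H_B(\epsilon)=\inf\{t\ge0:F(\epsilon,t)\in B\},\qquad n_B=n\big(H_B<\infty,\ F(\epsilon,H_B)\in\cdot\,\big),\\
\Cp(B)=n(H_B<\infty).
\end{gather*}
The time $H_B$ is $n$-measurable by the measurable projection theorem. We call $B$ \emph{polar} if $\Cp(B)=0$, that is if $(F_t)$ a.s.\ never visits $B$. Our only further assumption is that $(F_t)$ is right-continuous at time $0$, or equivalently that
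\begin{equation}\label{eq:fin}
\Cp(\Gamma_j)<\infty\quad\textrm{for all }j\ge1.
\end{equation}

The right-continuous processes $(F_t)$ considered in \cite{O} are of this form. So are $X$ itself, vectors such as the position together with the age of the excursion, and the signed area of the current excursion of a L\'evy process. The last of these is in general neither monotone nor Markovian.

\subsection{The embedding problem}

A \emph{level function} is a Borel map $\psi:\Gamma\to[0,\infty]$ with $\psi(0)=0$. The time $T=T_\psi$ in \eqref{eq:T} is a stopping time of the usual augmentation of the filtration of $(F_t,L_t)$. When $L$ is adapted to $F$, as in \cite{O}, this is the natural filtration of $F$. We call $T$ a \emph{barrier embedding} of $\mu$ if
$$T<\infty\ \textrm{ and }\ \psi(F_T)\ge L_T\ \textrm{ a.s.},\qquad F_T\sim\mu.$$
An embedding $T$ is \emph{minimal} if every stopping time $S\le T$ with $F_S\sim F_T$ equals $T$ a.s. By a \emph{randomized} stopping time we mean a stopping time of a larger filtration in which $X$ remains strong Markov.

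\section{Main results}\label{sec:main}

\subsection{General functionals}

Let $\mu$ be a probability measure on $\Gamma^*$. A level function $\Psi$ is an \emph{index} of $\mu$ if $n_{\{\Psi\ge u\}}$ is carried by $\{\Psi\ge u\}$ for Lebesgue-a.e.\ $u>0$ and
\begin{equation}\label{eq:index}
\mu=\int_0^\infty n_{\{\Psi\ge u\}}\,du.
\end{equation}
Given an index, we set
\begin{equation}\label{eq:cq}
c(u)=\Cp(\Psi\ge u),\qquad q(u)=\int_u^\infty c(v)\,dv,\qquad \Lambda(u)=\int_0^u\frac{dv}{q(v)},
\end{equation}
and $u_*=\sup\{u:c(u)>0\}$. The function $c$ is non-increasing and $q(0)=1$. Moreover $\Lambda(u_*)=\infty$. This follows from $q\le1$ if $u_*=\infty$, and from $q(v)\le c(u_*/2)(u_*-v)$ on $[u_*/2,u_*]$ otherwise. So $\Lambda$ is a homeomorphism of $[0,u_*)$ onto $[0,\infty)$, and it is infinite on $[u_*,\infty]$.

\begin{theorem}\label{thm:main}
Let $F$ be a functional as in Section \ref{sec:func} and $\mu$ a probability measure on $\Gamma^*$. The following are equivalent:
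\begin{itemize}
\item[(i)] $F_S\sim\mu$ for some finite random time $S$;
\item[(ii)] $\mu$ charges no polar set;
\item[(iii)] $\mu$ has an index $\Psi$;
\item[(iv)] $\mu$ has a barrier embedding.
\end{itemize}
In that case any two indices agree $\mu$-a.e.\ and give the same function $q$. The barrier embedding is a.s.\ unique and equals
\begin{equation}\label{eq:sol}
T=\inf\{t>0:\psi(F_t)\ge L_t\},\qquad \psi(x)=\int_0^{\Psi(x)}\frac{du}{q(u)}.
\end{equation}
It satisfies $\e[L_T\land l]=\Lambda^{-1}(l)$ for all $l\ge0$. It is minimal, and in fact every random time $S\le T$ with $F_S\sim\mu$ equals $T$ a.s.
\end{theorem}

\noindent\textbf{Remarks on Theorem \ref{thm:main}}

\emph{The time in (i) may anticipate the future and may use external randomness. Neither freedom enlarges the set of attainable laws.}

\emph{If every point of $\Gamma^*$ is visited with positive probability, then (ii) always holds. No moment, centering or regularity condition on $\mu$ is needed.}

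\emph{The index of a general functional is constructed as a limit in Section \ref{sec:exist}. Theorem \ref{thm:markov} and Propositions \ref{prop:signed} and \ref{prop:levy} give formulae for it.}

\subsection{The Markov process itself}

We now take $\Gamma=E$ and $F_t=X_t$. Under $\p_x$ we write $H_B=\inf\{t\ge0:X_t\in B\}$, and we abbreviate $H_{\{y\}}$ to $H_y$. The second part of the next theorem uses the condition
\begin{equation}\label{eq:R}
\lim_{y\to x}\p_x(H_y\le t)=1\quad\textrm{for all }x\neq0\textrm{ and }t>0.
\end{equation}

\begin{theorem}\label{thm:markov}
Let $F=X$, let $\mu$ be a probability measure on $E\setminus\{0\}$ which charges no polar set, and let $T$ be its barrier embedding.
\begin{itemize}
\item[(a)] For every finite randomized stopping time $S$ with $X_S\sim\mu$ and every non-decreasing concave $\Phi:\re_+\to\re_+$,
$$\e\Phi(L_T)\le\e\Phi(L_S).$$
\item[(b)] If \eqref{eq:R} holds, an index of $\mu$ is given by $\Psi_\mu(0)=0$ and
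\begin{equation}\label{eq:ratio}
\Psi_\mu(y)=\inf_A\frac{\p_\mu(H_y<H_A\land H_0)}{n(H_y<H_A)},\qquad y\neq0.
\end{equation}
Here $A$ ranges over the finite subsets of $E\setminus\{0,y\}$, including the empty set, and a ratio with zero denominator is $+\infty$.
\end{itemize}
\end{theorem}

In particular $u_*=\e L_T$ is the least possible mean local time. If it is finite, then $T$ also maximizes $\e(L_S-l)^+$, for every $l$, among the embeddings with $\e L_S=u_*$. For Brownian motion this is the optimality property of Vallois \cite{V92}; see also \cite{CHO}. Embeddings with least mean local time were found in \cite{BLJ} and, for admissible laws, in \cite{OP}.

\subsection{Links with potential theory and allocation problems}

For transient Markov processes, Heath \cite{Heath} and Fitzsimmons \cite{Fitz} used r\'eduites to write a stopping distribution as a mixture of hitting distributions of nested sets. Their embeddings choose the set by an independent random variable. A related mixture describes Brownian barriers in \cite{BH}. Formula \eqref{eq:index} is a representation of this type which needs no Markov property, and in \eqref{eq:sol} the local time takes the place of the independent variable. The infimum of ratios in \eqref{eq:ratio} has the form of a Gittins index, and is close to the non-linear Riesz representation of El Karoui and F\"ollmer \cite{EF}.

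The proof borrows several ideas. Filling $\mu$ step by step is in the spirit of the filling scheme \cite{Rost}. It can also be read as the simultaneous eating algorithm of Bogomolnaia and Moulin \cite{BM}, in which the excursions are the agents and each prefers the points it visits first. The index then acts as a market-clearing cutoff in the sense of Azevedo and Leshno \cite{AL}. Our comparison lemma is a quantitative form of the uniqueness argument of Loynes \cite{Loynes}. Null sets are handled with a theorem of Kellerer \cite{K}, whose duality theory was applied to embeddings by Beiglb\"ock, Cox and Huesmann \cite{BCH}.

\section{Applications to signed functionals and the Az\'ema martingale}\label{sec:signed}

\begin{proposition}\label{prop:signed}
Let $\Gamma=\re$. Suppose that each $F(\epsilon,\cdot)$ starts from $0$, is continuous on $[0,V(\epsilon))$ and does not change sign. Put $h(x)=\Cp(\{x\})$ and $h(\pm\infty)=0$. A probability measure $\mu$ on $\re\setminus\{0\}$ can be embedded if and only if $\mu(h=0)=0$. An index is then given by
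\begin{equation}\label{eq:signed}
\Psi(y)=\int_{(0,y]}\frac{d\mu}{h},\qquad\Psi(-y)=\int_{[-y,0)}\frac{d\mu}{h},\qquad y>0,
\end{equation}
and $c(u)=h(\phi_+(u))+h(-\phi_-(u))$, where $\phi_\pm(u)=\inf\{y>0:\Psi(\pm y)\ge u\}$.
\end{proposition}

\begin{proof}
By continuity $h(y)=\Cp([y,\infty))$ and $h(-y)=\Cp((-\infty,-y])$ for $y>0$. So $\{h=0\}$ is a countable union of polar half-lines. It contains every polar set, which proves the first claim.

Assume $\mu(h=0)=0$. On $[0,\infty)$ the function $\Psi$ is non-decreasing and right-continuous, and it is finite where $h>0$. The same is true of $y\mapsto\Psi(-y)$. Therefore $\phi_\pm(u)>0$ and
$$\{\Psi\ge u\}=(-\infty,-\phi_-(u)]\cup[\phi_+(u),\infty).$$
An excursion meets at most one of the two half-lines, and enters it at its end point. Hence
$$n_{\{\Psi\ge u\}}=h(\phi_+(u))\,\delta_{\phi_+(u)}+h(-\phi_-(u))\,\delta_{-\phi_-(u)}.$$
On $\{h>0\}\cap(0,\infty)$, the image of Lebesgue measure under $\phi_+$ is $d\Psi=d\mu/h$. The negative half-line is treated in the same way, and \eqref{eq:index} follows.
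\end{proof}

Suppose that $F$ is monotone along each excursion, with terminal values of characteristic measure $n_F$, and that $\mu$ has no atoms. Then $h(y)=n_F([y,\infty))$ for all but countably many $y>0$, and similarly for $y<0$. So the two functions in \eqref{eq:signed} are $D_\mu(y)$ and $G_\mu(-y)$ in the notation of \cite{O}, and $q(u)=\mu(\Psi>u)$. Under the balance condition $D_\mu(\infty)=G_\mu(-\infty)$, the substitution $u=D_\mu(s)$ in \eqref{eq:sol} gives, with $\overline\mu(s)=\mu([s,\infty))$,
$$\psi(y)=\int_0^y\frac{d\mu(s)}{n_F([s,\infty))\big(1+\overline\mu(s)-\overline\mu(G_\mu^{-1}(D_\mu(s)))\big)},\qquad y>0.$$
Together with its mirror image, this is the solution of \cite[Theorem 1]{O}. Without the balance condition, $\psi$ is bounded on the half-line where $\Psi$ has the smaller supremum. Stopping on that side ceases at a finite local time, and the embedding remains minimal.
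\smallskip

\noindent\textbf{The Az\'ema martingale.} Let $B$ be a Brownian motion with $\e L_t=\e|B_t|$, let $g_t$ be its last zero before $t$, and put $F_t=sgn(B_t)\sqrt{\pi(t-g_t)/2}$. Then $h(x)=1/(2|x|)$, so every law on $\re\setminus\{0\}$ is covered. For $\mu=(1-p)\delta_{-a}+p\delta_b$ with $a,b>0$ and $pb>(1-p)a$ we find
$$\psi(b)=\infty,\qquad\psi(-a)=\frac{2ab}{a+b}\log\frac{b}{pb-(1-p)a}.$$

\noindent\textbf{Walsh Brownian motion.} Here a Borel set is polar exactly when the set of rays meeting it is null for the spinning measure. Condition (ii) of Theorem \ref{thm:main} thus says that the angular marginal of $\mu$ is absolutely continuous with respect to the spinning measure. This is the existence criterion of \cite{BZ}. Theorem \ref{thm:main} provides a barrier embedding of every such law with no atom at the origin, centered or not.

\section{Application to L\'evy processes}\label{sec:levy}

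Let $X$ be a real L\'evy process for which $0$ is regular, instantaneous and recurrent. We use the following classical facts; see \cite[Chs.~II and V]{B} and \cite[Sec.~43]{Sato}. For $r>0$ the $r$-resolvent has a bounded, continuous, positive density $\rho^r$, and $\e_x\mathrm{e}^{-rH_y}=\rho^r(y-x)/\rho^r(0)$. The occupation densities $L^z$ satisfy $\e_x\int_0^\infty\mathrm{e}^{-rt}dL^z_t=\rho^r(z-x)$. We take $L=L^0$ and put
$$v(x,z)=\e_xL^z_{H_0}=\lim_{r\downarrow0}\Big(\rho^r(z-x)-\frac{\rho^r(-x)\rho^r(z)}{\rho^r(0)}\Big),\qquad V_\mu(z)=\int v(x,z)\,\mu(dx).$$
The potential $V_\mu$ is the one used in \cite{BLJ}. It is finite, since $v(x,z)\le v(z,z)<\infty$.

\begin{proposition}\label{prop:levy}
Every probability measure $\mu$ on $\re\setminus\{0\}$ is embedded in $X$ by the minimal stopping time \eqref{eq:sol}, with
\begin{equation}\label{eq:levy}
\Psi(y)=\inf_{B}\frac{\sum_{z\in B}V_\mu(z)\,v_B^{-1}(z,y)}{\sum_{z\in B}v_B^{-1}(z,y)},\qquad y\ne0.
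\end{equation}
Here $B$ ranges over the finite subsets of $\re\setminus\{0\}$ which contain $y$ and give a non-zero denominator, and $v_B^{-1}$ is the inverse of the matrix $v_B=(v(x,z))_{x,z\in B}$.
\end{proposition}

\begin{proof}
Positivity of $\rho^r$ shows that no point is polar, and its continuity gives \eqref{eq:R}. So Theorems \ref{thm:main} and \ref{thm:markov} apply, and it remains to compute \eqref{eq:ratio}.

The Markov property gives $\p_x(H_z<H_0)=v(x,z)/v(z,z)$. Also $1/\Cp(\{z\})=\e L_{H_z}=v(-z,-z)=v(z,z)$, by translation invariance and the formula for $v$. Record the points of $B$ visited before $H_0$, ignoring immediate repetitions. Since $H_0<\infty$ and the paths have left limits, we obtain a Markov chain which dies after finitely many steps. Its Green matrix $G$ is invertible, and $\p_x(H_z<H_0)=G(x,z)/G(z,z)$. Hence $v_B$ is invertible.

For $x\in B$ let $\alpha_x=\p_\mu(H_x<H_{B\setminus\{x\}}\land H_0)$ and $\beta_x=n(H_x<H_{B\setminus\{x\}})$. Decompose $\p_\mu(H_z<H_0)$ and $\Cp(\{z\})$ at the entrance time of $B$, and multiply by $v(z,z)$. This gives
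$$V_\mu(z)=\sum_{x\in B}\alpha_xv(x,z),\qquad 1=\sum_{x\in B}\beta_xv(x,z),\qquad z\in B.$$
So the ratio in \eqref{eq:levy} is $\alpha_y/\beta_y$, which is the ratio in \eqref{eq:ratio} for $A=B\setminus\{y\}$.
\end{proof}

The proposition covers all strictly stable processes of index in $(1,2]$. It also covers oscillating spectrally negative processes of unbounded variation. For these $v(x,z)=W(x)+W(-z)-W(x-z)$, where $W$ is the scale function \cite{OP}. We revisit two families of laws discussed in \cite{OP}.
\smallskip

\noindent\textbf{Exit laws.} Let $\mu$ be the law of $X_{H_K}$, where $K\not\ni0$ is closed and non-empty. Then $\Psi=\ind_K/\Cp(K)$ is an index. It gives $\psi=\infty$ on $K$ and $\psi=0$ elsewhere, so $T=H_K$.
\smallskip

\noindent\textbf{Two-point laws.} Let $X$ be spectrally negative and $\mu=(1-p)\delta_{-a}+p\delta_b$, with $a,b>0$ and any $p\in(0,1)$. By the excursion formulae of \cite{OP}, we have $\Cp(\{z\})=1/W(|z|)$ and
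$$n_{\{-a,b\}}=\frac{W(a+b)-W(a)}{W(a)W(b)}\,\delta_{-a}+\frac1{W(b)}\,\delta_b.$$
Then \eqref{eq:index} holds with $\Psi=0$ off $\{-a,b\}$, $\Psi(b)=pW(b)$ and
$$\Psi(-a)=\min\Big\{\frac{(1-p)W(a)W(b)}{W(a+b)-W(a)},\ W(a)+p\big(W(b)-W(a+b)\big)\Big\}.$$

\section{Transient origin and atoms at zero}\label{sec:ext}

Suppose first that $F=X$ and that $0$ is transient. Then $\kappa=n(V=\infty)\in(0,\infty)$, and the excursion process is a Poisson point process stopped at its first infinite excursion \cite[Ch.~IV]{B}. The construction of the index in Section \ref{sec:exist} and the proof of Theorem \ref{thm:markov}(b) do not use recurrence. So a law which charges no polar set still has an index, and $q$, $\Lambda$, $u_*$ are defined as before.

\begin{proposition}\label{prop:trans}
Let $0$ be transient. A probability measure $\mu$ on $E\setminus\{0\}$ is the law of $X_S$ for a finite randomized stopping time $S$ if and only if it charges no polar set and
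\begin{equation}\label{eq:trans}
\p_\mu(H_0=\infty)\ge\kappa u_*.
\end{equation}
In that case \eqref{eq:sol} is a minimal barrier embedding of $\mu$, and Theorem \ref{thm:markov} remains true.
\end{proposition}

The proof is at the end of Section \ref{sec:proofmarkov}. Condition \eqref{eq:R} holds for every L\'evy process with a regular instantaneous origin, recurrent or not. For such a process, \eqref{eq:sol} and \eqref{eq:ratio} therefore embed every embeddable law on $\re\setminus\{0\}$.

We return to the recurrent case and a general $F$, and let $p=\mu(\{0\})\in(0,1)$. No barrier embedding exists, because $\p(T_\psi=0)\in\{0,1\}$, while $\psi(F_T)\ge L_T>0$ forces $F_T\neq0$. If $\mu$ charges no polar subset of $\Gamma^*$, one can stop at time $0$ with probability $p$, using an independent coin, and otherwise embed $\mu(\cdot\,|\Gamma^*)$. One can also avoid the external coin, in general at the cost of minimality. Indeed $\tau$ has infinite L\'evy measure, so $\tau_1$ has a continuous law, and $F_{\tau_1}=0$. Stop at $\tau_1$ if it is below its $p$-quantile, and otherwise embed $\mu(\cdot\,|\Gamma^*)$ in the process restarted at $\tau_1$.

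\section{Proofs of the main results}\label{sec:proofs}

\subsection{Existence and uniqueness of the index}\label{sec:exist}

Let $m$ be the completion of $du\otimes n$ on $(0,\infty)\times U$. Unless another measure is named, ``a.e.'' refers to $m$. For a measurable function $s=s(u,\epsilon)$ with values in $[0,\infty]$, write $F(s)$ for $F(\epsilon,s(u,\epsilon))$ and set
$$m_s=m\big(s<\infty,\ F(s)\in\cdot\,\big).$$
For a level function $\Psi$ let $\sigma_\Psi(u,\epsilon)=H_{\{\Psi\ge u\}}(\epsilon)$. This is non-decreasing in $u$, with right limit $H_{\{\Psi>u\}}(\epsilon)$. Its one-sided limits in $u$ are jointly measurable, and for each $\epsilon$ they differ for at most countably many $u$. Hence $\sigma_\Psi$ is $m$-measurable and
\begin{equation}\label{eq:cont}
\sigma_\Psi(u-,\epsilon)=\sigma_\Psi(u,\epsilon)=H_{\{\Psi>u\}}(\epsilon)\quad\textrm{a.e.}
\end{equation}

Fix a probability measure $\mu$ on $\Gamma^*$ and $\theta\ge0$. A pair $(s,\Psi)$, with $\Psi$ a level function, is a \emph{$\theta$-solution} if
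\begin{itemize}
\item[(S1)] $m_s=\mu$;
\item[(S2)] $\Psi(F(s))\ge u$ a.e.\ on $\{s<\infty\}$;
\item[(S3)] for a.e.\ $(u,\epsilon)$, we have $\Psi(F(\epsilon,t))\le u+\theta$ for all $t<s(u,\epsilon)$.
\end{itemize}
We do not require $s$ to be a stopping time. When $\theta=0$, conditions (S2), (S3) and \eqref{eq:cont} force $s=\sigma_\Psi$ a.e. Thus $\Psi$ is an index if and only if $(\sigma_\Psi,\Psi)$ is a $0$-solution. We shall construct $\theta$-solutions for $\theta>0$ and let $\theta$ tend to $0$.

The first lemma is a form of Kellerer's duality theorem \cite{K}. We include a proof of the case we need.

\begin{lemma}\label{lem:K}
Let $\alpha,\beta$ be finite Borel measures on Polish spaces $Y,Z$, and let $R\subset Y\times Z$ be analytic. Then either $R\subset(N\times Z)\cup(Y\times M)$ for Borel sets with $\alpha(N)=\beta(M)=0$, or $R$ carries a non-zero measure whose marginals are at most $\alpha$ and $\beta$.
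\end{lemma}

\begin{proof}
Say that Borel functions $a:Y\to[0,1]$ and $b:Z\to[0,1]$ cover $B\subset Y\times Z$ if $a(y)+b(z)\ge1$ on $B$. Let $D(B)$ be the infimum of the cost $\alpha(a)+\beta(b)$ over covers of $B$.

Let $B_k\uparrow B$ and take covers of $B_k$ with cost at most $D(B_k)+1/k$. By weak compactness in $L^2$ and Mazur's lemma, some convex combinations of the tails of this sequence converge almost everywhere for $\alpha$ and $\beta$. Their pointwise upper limits cover $B$ at cost at most $\sup_kD(B_k)$. So $D$ is continuous along increasing sequences, and the infimum is attained. Enlarging a cover slightly to lower semicontinuous functions shows that $D$ is outer regular with respect to open sets. Thus $D$ is a Choquet capacity.

If $D(R)=0$, take an optimal cover and put $N=\{a>0\}$, $M=\{b>0\}$. Otherwise Choquet's theorem \cite[30.13]{Kechris} gives a compact $K\subset R$ with $D(K)>0$. For $g\in C(K)$, let $P(g)$ be the infimum of $\alpha(a)+\beta(b)$ over bounded continuous $a,b\ge0$ with $a(y)+b(z)\ge g(y,z)$ on $K$. Then $P$ is sublinear, $P(g)=0$ for $g\le0$, and $P(1)\ge D(K)>0$. By the Hahn--Banach theorem there is a linear functional $\pi\le P$ with $\pi(1)=P(1)$. It is a positive measure on $K$ with the required marginals.
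\end{proof}

The next lemma performs one step of the filling. It assigns excursions to points in such a way that no excursion passes through the unused part of the target before it is stopped.

\begin{lemma}\label{lem:step}
Let $\nu$ be a finite measure on $\Gamma^*$ and $I=(u_0,u_0+\theta]$, with $u_0\ge0$ and $\theta>0$. There exist a measurable $s:I\times U\to[0,\infty]$ with $m_s\le\nu$ and a Borel set $C$ carrying $\nu-m_s$ such that, for a.e.\ $(u,\epsilon)\in I\times U$,
$$F(\epsilon,t)\notin C\quad\textrm{for all }t<s(u,\epsilon).$$
\end{lemma}

\begin{proof}
By translation we may take $I=(0,\theta]$. Call $s$ feasible if it is jointly measurable, non-decreasing in $u$, and $m_s\le\nu$. For feasible $s$ put $J(s)=\int_{I\times U}\mathrm{e}^{-s}dm$, so that $J(s)\le\nu(\Gamma)$. Starting from $s_0\equiv\infty$, choose feasible $s_{k+1}\le s_k$ with
$$J(s_{k+1})\ge\sup\{J(s'):s'\le s_k,\ s'\textrm{ feasible}\}-2^{-k},$$
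and let $s=\lim s_k$. By right-continuity, $F(s_k)\to F(s)$ on $\{s<\infty\}$. Fatou's lemma gives $m_s(g)\le\nu(g)$ for bounded continuous $g\ge0$, so $s$ is feasible. By construction,
\begin{equation}\label{eq:max}
\textrm{no feasible }s'\le s\textrm{ has }J(s')>J(s).
\end{equation}

To apply Lemma \ref{lem:K} we code the paths in a Polish space. Let $\mathbb{D}$ be the non-negative dyadic rationals and $Y=\Gamma^{\mathbb{D}}\times[0,\infty]$. Define
$$\chi(u,\epsilon)=\big((F(\epsilon,r))_{r\in\mathbb{D}},\,s(u,\epsilon)\big)\in Y.$$
For $y=(w,\zeta)\in Y$ let $f(y,t)=\lim_kw(2^{-k}\lceil2^kt\rceil)$ if the limit exists, and $f(y,t)=0$ otherwise. Then $f$ is Borel and $f(\chi(u,\epsilon),t)=F(\epsilon,t)$. Let $m'\le m$ be a finite measure equivalent to $m$ on $I\times U$, and let $\alpha$ be its image under $\chi$. We apply Lemma \ref{lem:K} with $Z=\Gamma$, $\beta=\nu-m_s$ and the analytic set
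$$R=\{(y,f(y,t)):y=(w,\zeta)\in Y,\ 0\le t<\zeta\}.$$
The first alternative proves the lemma, with $C=\Gamma\setminus M$.

Suppose that the second alternative holds. By the Jankov--von Neumann selection theorem \cite[18.1]{Kechris}, the measure on $R$ lifts to a measure on $\{(y,t):t<\zeta\}$. Disintegrate it with respect to $\alpha$, compose with $\chi$, and multiply by $dm'/dm$. We obtain a sub-Markov kernel $k_{u,\epsilon}(dt)$, carried by $[0,s(u,\epsilon))$ and not a.e.\ zero, such that
$$\int m(du,d\epsilon)\int k_{u,\epsilon}(dt)\,\ind_{F(\epsilon,t)\in\,\cdot}\ \le\ \nu-m_s.$$
Write $|k_{u,\epsilon}|$ for its total mass and define a measure of mass $\theta$ on $[0,\infty]$ by
$$\xi_\epsilon=\int_0^\theta\Big(k_{u,\epsilon}+(1-|k_{u,\epsilon}|)\,\delta_{s(u,\epsilon)}\Big)du.$$
Let $s'(u,\epsilon)=\inf\{t:\xi_\epsilon([0,t])\ge u\}$ be its quantile function. Since $s$ is non-decreasing in $u$, we have $\xi_\epsilon([0,s(u,\epsilon)])\ge u$, and so $s'\le s$. The image of Lebesgue measure under $s'(\cdot,\epsilon)$ is $\xi_\epsilon$. Hence $m_{s'}\le(\nu-m_s)+m_s=\nu$ and
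$$J(s')-J(s)=\int m(du,d\epsilon)\int k_{u,\epsilon}(dt)\big(\mathrm{e}^{-t}-\mathrm{e}^{-s(u,\epsilon)}\big)>0.$$
This contradicts \eqref{eq:max}.
\end{proof}

\begin{lemma}\label{lem:approx}
If $\mu$ charges no polar set, a $\theta$-solution exists for every $\theta>0$.
\end{lemma}

\begin{proof}
Put $\mu_0=\mu$ and $C_0=\Gamma^*$. For $i\ge1$ apply Lemma \ref{lem:step} to $\mu_{i-1}$ on $I_i=((i-1)\theta,i\theta]$. This gives $s_i$, the remainder $\mu_i=\mu_{i-1}-m_{s_i}$, and a set $C_i$ carrying $\mu_i$. Replacing $C_i$ by $C_i\cap C_{i-1}$, we may assume that the $C_i$ decrease to a set $C_\infty$.

For a.e.\ $(u,\epsilon)\in I_i\times U$, if $\epsilon$ visits $C_\infty$ then $s_i(u,\epsilon)<\infty$. Hence
$$\theta\Cp(C_\infty)\le\mu_{i-1}(\Gamma)-\mu_i(\Gamma)\longrightarrow0.$$
So $C_\infty$ is polar, and $\mu_i(\Gamma)\le\mu(C_i)\to\mu(C_\infty)=0$.

Let $s=s_i$ on $I_i\times U$. Let $\Psi=i\theta$ on $C_{i-1}\setminus C_i$, and $\Psi=0$ on $C_\infty\cup\{0\}$. Condition (S1) holds because $\mu_i(\Gamma)\to0$. Now take $u\in I_i$. Almost everywhere on $\{s<\infty\}$ we have $F(s)\in C_{i-1}\setminus C_\infty$, where $\Psi\ge i\theta\ge u$. Before time $s$ the path stays outside $C_i$, where $\Psi\le i\theta<u+\theta$. These are (S2) and (S3).
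\end{proof}

We now compare two approximate solutions. Set
$$\omega(\theta)=\inf_j\Big\{\mu(\Gamma\setminus\Gamma_j)+\sqrt\theta\,\big(\Cp(\Gamma_j)+3\big)\Big\}.$$
By \eqref{eq:fin} and $\mu(\{0\})=0$, we have $\omega(\theta)\to\omega(0)=0$ as $\theta\to0$.

\begin{lemma}\label{lem:comp}
If $(s_1,\Psi_1)$ and $(s_2,\Psi_2)$ are $\theta$-solutions, $\theta\ge0$, and $0<\eta\le1/2$, then
\begin{equation}\label{eq:comp}
\mu\big(\Psi_1>(1+2\eta)\Psi_2+\theta\big)\le\omega(\theta)/\eta^2.
\end{equation}
\end{lemma}

\begin{proof}
For any $\theta$-solution $(s,\Psi)$ and any $r\ge0$, conditions (S1) and (S2) give
\begin{equation}\label{eq:low}
\mu(\Gamma_j\cap\{\Psi\le r\})\le m\big(u\le r,\ H_{\Gamma_j}<\infty,\ s<\infty\big)\le r\Cp(\Gamma_j).
\end{equation}
By (S3), $s<\infty$ a.e.\ on $(0,\infty)\times\{H_{\{\Psi=\infty\}}<\infty\}$. Since $m(s<\infty)=1$, the set $\{\Psi=\infty\}$ is polar, and so it is null for $m_s=\mu$. Thus $0<\Psi<\infty$ $\mu$-a.e.

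Fix $\lambda\in(1,2]$ and let $\tilde s(u,\epsilon)=s_2(u/\lambda,\epsilon)$. Then $m_{\tilde s}=\lambda\mu$ and, a.e.,
$$\lambda\Psi_2(F(\tilde s))\ge u\ \textrm{ if }\tilde s<\infty,\qquad\lambda\Psi_2(F(\epsilon,t))\le u+2\theta\ \textrm{ for }t<\tilde s.$$
Consider the sets
$$B=\{\Psi_1>\lambda\Psi_2+\theta\}\ \subset\ B'=\{\Psi_1\ge\lambda\Psi_2-2\theta\}.$$
Suppose that $\tilde s<\infty$ and $F(\tilde s)\in B$. Then $\Psi_1(F(\tilde s))>u+\theta$, so $s_1\le\tilde s$ by (S3). If $s_1=\tilde s$, then $F(s_1)\in B$. If $s_1<\tilde s$, then $\Psi_1(F(s_1))\ge u\ge\lambda\Psi_2(F(s_1))-2\theta$. In both cases $F(s_1)\in B'$. Taking $m$-measures gives $\lambda\mu(B)\le\mu(B')$, that is
$$(\lambda-1)\,\mu(\Psi_1>\lambda\Psi_2+\theta)\le\mu(-2\theta\le\Psi_1-\lambda\Psi_2\le\theta).$$

Integrate over $\lambda\in[1+\eta,1+2\eta]$. The left side gives at least $\eta^2$ times the left side of \eqref{eq:comp}. A point $x$ belongs to the set on the right only for $\lambda$ in an interval of length $3\theta/\Psi_2(x)$. So the right side gives at most
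$$\int\big(1\land3\theta/\Psi_2\big)d\mu\le\mu(\Psi_2\le\sqrt\theta)+3\sqrt\theta\le\omega(\theta),$$
by \eqref{eq:low}.
\end{proof}

Taking $\theta=0$ and letting $\eta\to0$, we see that two indices $\Psi_1,\Psi_2$ agree $\mu$-a.e. Then $\Psi_1(F(\sigma_{\Psi_2}))\ge u$ a.e.\ on $\{\sigma_{\Psi_2}<\infty\}$, so $\sigma_{\Psi_1}\le\sigma_{\Psi_2}$ a.e. By symmetry,
\begin{equation}\label{eq:uniq}
\sigma_{\Psi_1}=\sigma_{\Psi_2}\quad\textrm{a.e.}
\end{equation}
In particular $q$ does not depend on the choice of index.

\begin{lemma}\label{lem:limit}
If $\mu$ charges no polar set, it has an index.
\end{lemma}

\begin{proof}
Take $\theta_k$-solutions $(s_k,\Psi_k)$ with $\theta_k\downarrow0$. For finite $x,y\ge0$, the inequality $x\le(1+2\eta)y+\theta$ implies $\frac x{1+x}-\frac y{1+y}\le2\eta+\theta$. So by Lemma \ref{lem:comp}, $\Psi_k/(1+\Psi_k)$ is a Cauchy sequence in $\mu$-probability. Passing to a subsequence, we may assume that $\Psi_k$ converges $\mu$-a.e.\ in $[0,\infty]$. Define $\Psi=\liminf\Psi_k$ at every point, and put $\sigma=\sigma_\Psi$. We must check (S1) and (S2) for $(\sigma,\Psi)$, since (S3) is automatic.
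\smallskip

\emph{Convergence of the times.} If $\Psi(F(\epsilon,t))>u$, then $\Psi_k(F(\epsilon,t))>u+\theta_k$ for large $k$. So (S3) and \eqref{eq:cont} give
$$\limsup s_k\le\sigma\quad\textrm{a.e.}$$
By Fatou's lemma $m(\sigma<\infty)\le1$. Hence $\{\Psi=\infty\}$ is polar, and by assumption it is $\mu$-null. Keeping $\Psi$ fixed, pass to a further subsequence with $\mu(\Psi_k>\Psi+1/k)\le2^{-k}$. By (S1), (S2) and the Borel--Cantelli lemma, for a.e.\ $(u,\epsilon)$ and all large $k$,
\begin{equation}\label{eq:BC}
s_k=\infty\quad\textrm{or}\quad\Psi(F(s_k))\ge u-1/k.
\end{equation}
In either case $s_k(u,\epsilon)\ge\sigma(u-1/k,\epsilon)$. By \eqref{eq:cont}, $s_k\to\sigma$ a.e.
\smallskip

\emph{Convergence of the positions.} We must exclude that $s_k$ approaches a jump of the path from the left. Fix $\epsilon$, and let $\Delta$ consist of $\infty$ and the discontinuity times of $F(\epsilon,\cdot)$. This set is countable, because the path is right-continuous. The map $\sigma(\cdot,\epsilon)$ is injective on the set of $u$ such that $\sigma(v,\epsilon)<\sigma(u,\epsilon)$ for all $v<u$. So for all but countably many $u$, one of the following holds:
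\begin{itemize}
\item $\sigma(u,\epsilon)\notin\Delta$;
\item $\sigma(v,\epsilon)=\sigma(u,\epsilon)$ for all $v<u$ close to $u$.
\end{itemize}
In the second case \eqref{eq:BC} gives $s_k\ge\sigma$ for large $k$. Using continuity at $\sigma$ in the first case and right-continuity in the second, we obtain by Fubini's theorem
\begin{equation}\label{eq:pos}
F(s_k)\to F(\sigma)\quad\textrm{and}\quad\ind_{s_k<\infty}\to\ind_{\sigma<\infty}\quad\textrm{a.e.}
\end{equation}

\emph{Condition (S1).} Fatou's lemma and \eqref{eq:pos} give $m_\sigma\le\mu$. The set $\{u\le r,\ H_{\Gamma_j}<\infty\}$ has finite $m$-measure, so we can pass to the limit in the first inequality of \eqref{eq:low}. This yields $m(\sigma<\infty)\ge\mu(\Gamma_j\cap\{\Psi<r\})$. Letting $j,r\to\infty$ shows that $m_\sigma$ has mass $1$. Thus $m_\sigma=\mu$.
\smallskip

\emph{Condition (S2).} Given $\eta>0$, Lusin's theorem provides a closed set $Q$ with $\mu(Q^c)\le\eta$ such that $\Psi|_Q$ is continuous. We have $m(\sigma<\infty,F(\sigma)\notin Q)\le\eta$ and, by Fatou's lemma,
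$$m\big(\sigma<\infty,\ F(s_k)\notin Q\textrm{ for all large }k\big)\le\eta.$$
At almost every other point of $\{\sigma<\infty\}$, a subsequence of $F(s_k)$ converges to $F(\sigma)$ within $Q$, and \eqref{eq:BC} gives $\Psi(F(\sigma))\ge u$. Since $\eta$ is arbitrary, (S2) holds.
\end{proof}

\subsection{Proof of the embedding for general functionals}\label{sec:proofmain}

We now prove Theorem \ref{thm:main}. The implication (iv)$\Rightarrow$(i) is trivial. We have (i)$\Rightarrow$(ii) because a polar set is a.s.\ never visited, and (ii)$\Rightarrow$(iii) is Lemma \ref{lem:limit}. To connect indices with barriers we use the Poisson computation of \cite{OY,O}, followed by a change of clock.

Let $\psi$ be any level function, $T=T_\psi$ and $\gamma(l)=\Cp(\psi\ge l)$. Since $\psi(0)=0$, $L_t>0$ for $t>0$, and $L=l$ on $[\tau_{l-},\tau_l)$, we have
\begin{equation}\label{eq:Texc}
T=\inf\{\tau_{l-}+\sigma_\psi(l,e_l):\tau_{l-}<\tau_l\}.
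\end{equation}
The labels $l$ with $\sigma_\psi(l,e_l)<\infty$ form a Poisson process of intensity $\gamma(l)dl$. If $\gamma$ is not integrable near $0$, then $T=0$ a.s. Assume from now on that it is. Being non-increasing, $\gamma$ is then locally integrable, and
$$p(l):=\p(L_T>l)=\exp\Big(-\int_0^l\gamma(r)\,dr\Big)>0.$$
On $\{T<\infty\}$ the infimum in \eqref{eq:Texc} is attained at the first label, $l=L_T$. On this event the pair $(L_T,e_{L_T})$ has distribution $p(l)\ind_{\sigma_\psi(l,\epsilon)<\infty}\,dl\,n(d\epsilon)$.

Put $a(l)=\int_0^lp(r)dr=\e[L_T\land l]$ for $l\in[0,\infty]$. Suppose that a level function $\Psi$ satisfies
\begin{equation}\label{eq:link}
\{\Psi\ge a(l)\}=\{\psi\ge l\}\ \textrm{ for }0<l<\infty,\qquad\Cp(\Psi\ge u)=0\ \textrm{ for }u>a(\infty).
\end{equation}
Then $\sigma_\psi(l,\epsilon)=\sigma_\Psi(a(l),\epsilon)$. The substitution $u=a(l)$ shows that, on $\{T<\infty\}$,
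\begin{equation}\label{eq:law}
(a(L_T),e_{L_T})\quad\textrm{has distribution}\quad\ind_{\sigma_\Psi<\infty}\,dm.
\end{equation}
Moreover $F_T$ is the value of $F(\sigma_\Psi)$ at this pair. Consequently, under \eqref{eq:link}, $T$ is a barrier embedding of $\mu$ if and only if $\Psi$ is an index of $\mu$.
\smallskip

\emph{Existence.} Let $\Psi$ be an index and $\psi=\Lambda\circ\Psi$, as in \eqref{eq:sol}. Then $\{\psi\ge l\}=\{\Psi\ge\Lambda^{-1}(l)\}$ and
$$\int_0^l\gamma(r)\,dr=\int_0^{\Lambda^{-1}(l)}\frac{c(u)}{q(u)}\,du=-\log q(\Lambda^{-1}(l))<\infty.$$
So $p=q\circ\Lambda^{-1}=(\Lambda^{-1})'$, which gives $a=\Lambda^{-1}$ and $a(\infty)=u_*$. Hence \eqref{eq:link} holds and $T$ is a barrier embedding. This proves (iii)$\Rightarrow$(iv) and the formula for $\e[L_T\land l]$.
\smallskip

\emph{Uniqueness.} Let $T_\psi$ be any barrier embedding of $\mu$. Since $\mu(\{0\})=0$, we have $T_\psi>0$ a.s., so $\gamma$ is integrable near $0$. The function $\Psi=a\circ\psi$ satisfies \eqref{eq:link}, and is therefore an index. By \eqref{eq:law}, $a'(l)=\p(L_T>l)=q(a(l))$, so that $a=\Lambda^{-1}$. In view of \eqref{eq:uniq}, the function $\sigma_\psi(l,\epsilon)=\sigma_\Psi(\Lambda^{-1}(l),\epsilon)$ is determined by $\mu$ up to a null set for $dl\otimes n$. Almost surely no point $(l,e_l)$ falls in such a set, so \eqref{eq:Texc} determines $T_\psi$ a.s.
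\smallskip

\emph{Minimality.} Let $S\le T$ be a random time with $F_S\sim\mu$. Then $S>0$ a.s., and on $\{S<T\}$,
$$\psi(F_S)<L_S\le L_T\le\psi(F_T).$$
Thus $\psi(F_S)\le\psi(F_T)$ a.s., with strict inequality on $\{S<T\}$. The two variables have the same law, so they are a.s.\ equal. Hence $S=T$ a.s. \hfill$\Box$

\subsection{Proofs for the Markov process}\label{sec:proofmarkov}

Here $F=X$, $\Psi$ is an index of $\mu$, $K_u=\{\Psi\ge u\}$ and $\sigma(u)=H_{K_u}$. Since $c(u)<\infty$ for $u>0$, the strong Markov property holds under $n$ at each $\sigma(u)$.
\medskip

\noindent\textbf{Proof of Theorem \ref{thm:markov}(a).}
Fix $u>0$. For $x\neq0$ let $g(x)$ be the $\p_x$-probability of visiting $K_u$ during $[0,H_0)$. For a.e.\ $v$, the Markov property gives
$$n_{K_v}(g)=n\big(\sigma(v)<\infty,\ \epsilon\textrm{ visits }K_u\textrm{ at or after }\sigma(v)\big)=c(u\lor v).$$
Integrating and using \eqref{eq:index}, we find $\mu(g)=uc(u)+q(u)$.

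On the other hand, $\mu(g)$ is the probability that $X$ visits $K_u$ between $S$ and its next zero. If this happens and $L_S\le l$, then some excursion with label $r\le L_S\land l$ visits $K_u$. Put $b(l)=\e[L_S\land l]$. The process $r\mapsto\ind_{r\le L_S}=\ind_{\tau_{r-}\le S}$ is predictable for the filtration time-changed by $\tau$. By the compensation formula, the expected number of such excursions is $c(u)b(l)$. Therefore
$$uc(u)+q(u)\le\p(L_S>l)+c(u)b(l),\qquad u,l>0.$$
Choose $u=b(l)$, which is positive because $S>0$ a.s. We get $b'(l)\ge q(b(l))$ for a.e.\ $l$. Hence $\Lambda(b(l))\ge l$ as long as $b(l)<u_*$, and in all cases
\begin{equation}\label{eq:opt}
\e[L_S\land l]\ge\Lambda^{-1}(l),\qquad l\ge0.
\end{equation}
The right side equals $\e[L_T\land l]$. On $(0,\infty)$, a non-decreasing concave $\Phi\ge0$ is a constant plus a positive mixture of the functions $x\mapsto x\land l$, $0<l\le\infty$. This proves (a). \hfill$\Box$
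\medskip

\noindent\textbf{Proof of Theorem \ref{thm:markov}(b).}
Closures are taken in $\Gamma^*=E\setminus\{0\}$. We first note that for Borel $B\subset\Gamma^*$,
\begin{equation}\label{eq:clos}
H_B=H_{\overline B}\qquad\p_\mu\textrm{-a.s.\ and }n\textrm{-a.e.}
\end{equation}
Indeed, \eqref{eq:R} gives $\p_x(H_B=0)=1$ for $x\in\overline B$. At the entrance time of the closed set $\overline B\cap\Gamma_j$ the path is in $\overline B$. By the strong Markov property $H_B\le H_{\overline B\cap\Gamma_j}$, and we let $j\to\infty$.

Let $A\subset\Gamma^*$ be closed and $y\in\Gamma^*\setminus A$. Let $\mathcal{E}_v$ be the event that $\sigma(v)<\infty$ and that, from time $\sigma(v)$ on, the excursion reaches $y$ strictly before $A$. By \eqref{eq:index} and the Markov property,
\begin{equation}\label{eq:bal}
\p_\mu(H_y<H_A\land H_0)=\int_0^\infty n(\mathcal{E}_v)\,dv.
\end{equation}
If $v\le\Psi(y)$, then $\sigma(v)\le H_y$, and so $\{H_y<H_A\}\subset\mathcal{E}_v$. Each ratio in \eqref{eq:ratio} is thus at least $\Psi(y)$. We have shown that
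\begin{equation}\label{eq:dom}
\textrm{every index is at most }\Psi_\mu\textrm{ at every point.}
\end{equation}

Now fix $u>0$, let $C=\overline{K_u}$, and use \eqref{eq:bal} with $A=C$ and $y\notin C$. For a.e.\ $v\ge u$ the event $\mathcal{E}_v$ is null, since $\epsilon(\sigma(v))\in C$. For $v<u$ we have $\sigma(v)\le\sigma(u)=H_C$ by \eqref{eq:clos}, so $\mathcal{E}_v\subset\{H_y<H_C\}$ up to a null set. Hence
$$\p_\mu(H_y<H_C\land H_0)\le u\,n(H_y<H_C).$$
Let finite sets $A_k$ increase to a dense subset of $C$. Then $H_{A_k}\downarrow H_C$ by \eqref{eq:clos}. The equality $H_y=H_C<\infty$ is impossible, since the position at $H_C$ lies in $C\cup\{0\}$. So the events $\{H_y<H_{A_k}\}$ decrease to $\{H_y<H_C\}$ up to null sets, and they have finite $n$-measure by \eqref{eq:fin}. It follows that $\Psi_\mu(y)\le u$ whenever $n(H_y<H_C)>0$. Including the trivial case $y\in C$, we conclude that
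\begin{equation}\label{eq:late}
\Psi_\mu(y)>u\quad\Longrightarrow\quad H_y\ge\sigma(u)\quad n\textrm{-a.e.}
\end{equation}

Let $\Psi^*$ be the upper semicontinuous envelope of $\Psi_\mu$ on $\Gamma^*$, with $\Psi^*(0)=0$. This is a Borel function and $\Psi^*\ge\Psi_\mu\ge\Psi$. If $D$ is a countable dense subset of $\{\Psi_\mu>u\}$, then $\{\Psi^*>u\}\subset\overline D$. By \eqref{eq:clos} and \eqref{eq:late},
$$H_{\{\Psi^*>u\}}\ge H_{\overline D}=H_D\ge\sigma(u)\quad n\textrm{-a.e.}$$
Together with \eqref{eq:cont} and $\Psi^*\ge\Psi$, this gives $\sigma_{\Psi^*}=\sigma_\Psi$ a.e. So $\Psi^*$ is an index. By \eqref{eq:dom} we have $\Psi^*\le\Psi_\mu$, and therefore $\Psi_\mu=\Psi^*$. \hfill$\Box$
\medskip

\noindent\textbf{Proof of Proposition \ref{prop:trans}.}
Suppose that $X_S\sim\mu$. Then $\mu$ charges no polar set and has an index. The proof of \eqref{eq:opt} did not use recurrence, and letting $l\to\infty$ there gives $\e L_S\ge u_*$. Among the excursions with label at most $L_S$, only the one in progress at time $S$ can be infinite. The Markov property and the compensation formula give
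$$\p_\mu(H_0=\infty)=\e\sum_{r\le L_S}\ind_{V(e_r)=\infty}=\kappa\e L_S\ge\kappa u_*.$$

Conversely, suppose that $\mu$ charges no polar set and that \eqref{eq:trans} holds. In particular $u_*<\infty$. By \eqref{eq:index} and the Markov property,
$$\p_\mu(H_0=\infty)=\kappa u_*-\int_0^{u_*}n\big(V=\infty,\ \sigma(u)=\infty\big)\,du,$$
so the last integral vanishes. Extend the excursion process to an unstopped Poisson point process, and let $\psi=\Lambda\circ\Psi$. Almost surely, every infinite excursion $e_l$ then has $\sigma_\psi(l,e_l)<\infty$. The first point with $\sigma_\psi<\infty$ thus comes no later than the first infinite excursion, so it is an excursion of $X$. The existence and minimality arguments of Section \ref{sec:proofmain} now apply unchanged, and so do the two proofs above. \hfill$\Box$

\section{Closing remarks}

The proof of Theorem \ref{thm:main} uses only the Poisson structure of the excursions and the right-continuity of the functional. The assumptions of \cite{O} on the shape of the paths make the index computable by a single integration, but existence, uniqueness and minimality of the embedding do not depend on them.

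Two questions are left open. For a functional which is neither of the type in Proposition \ref{prop:signed} nor a Markov process satisfying \eqref{eq:R}, we know the index only as the limit in Lemma \ref{lem:limit}. For laws with an atom at zero, we have not given an explicit embedding which is both minimal and non-randomized.

\end{document}
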